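\documentclass[11pt,letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ex}{\mathbb{E}}

\title{Tight Competitive Ratios for Online Average Stretch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The stretch of a job is the time it spends in the system divided by its size.
Muthukrishnan, Rajaraman, Shaheen, and Gehrke (FOCS 1999) proved that Shortest
Remaining Processing Time (SRPT) is $2$-competitive for average stretch on one
machine and $14$-competitive on identical parallel machines. On one machine,
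it has remained open whether any algorithm does better, and the best lower
bound is about $1.19$. On parallel machines, the best known ratio is $9.82$.

We prove that no deterministic algorithm is better than $2$-competitive on one
machine, so SRPT is optimal. We also give a randomized algorithm with ratio
below $1.881$. On $m$ machines, we show that the competitive ratio of SRPT
lies between $3-1/m$ and $3$, so its worst case over all $m$ is exactly $3$.
Finally, we prove a lower bound of $7/3-O(1/m)$ for all randomized algorithms
on $m$ machines.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Web servers, databases, and compute clusters handle requests whose sizes
differ by many orders of magnitude. A delay of one minute hardly matters to a
job that runs for a day, but it is unacceptable for a job that runs for a
second. The \emph{stretch} of a job, also called its slowdown, captures this
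difference. It is the time between the job's release and its completion,
divided by its size. Bender, Chakrabarti, and Muthukrishnan~\cite{BCM98}
initiated the worst-case study of stretch. Its average over all jobs has since
become a standard objective in online scheduling~\cite{PST04}.

The classical policy for preemptive jobs that arrive over time is
\emph{Shortest Remaining Processing Time} (SRPT), which minimizes total flow
time on one machine~\cite{Sch68}. SRPT is not optimal for stretch. It prefers
an almost finished large job to a newly released small one, although a delay
costs the small job far more. Nevertheless, Muthukrishnan, Rajaraman, Shaheen,
and Gehrke~\cite{MRSG05} proved that SRPT is $2$-competitive for average
stretch on one machine, and that their analysis of SRPT is tight.

Since SRPT ignores the original job sizes, one might expect a policy that uses
them to do better. The known lower bounds leave ample room for such a policy.
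Muthukrishnan et al.\ proved a lower bound of about $1.03$ for all
deterministic algorithms. Legrand, Su, and Vivien~\cite{LSV08} raised it to
about $1.19$, and showed that the natural weighted version of SRPT does not
beat $2$.

The gap is wider on identical parallel machines. Here Muthukrishnan et al.\
placed the ratio of SRPT between $2.5$ and $14$ and gave a general lower bound
of $7/6$. Chekuri, Khanna, and Zhu~\cite{CKZ01} obtained a $9.82$-competitive
algorithm, which to our knowledge is the best previous guarantee. We therefore
ask:
\begin{quote}
\emph{Can an online algorithm beat SRPT for average stretch on one machine,
and what is the competitive ratio of SRPT on parallel machines?}
\end{quote}

\subsection{Our Results}

We answer both questions. Jobs arrive over time, reveal their sizes on
arrival, and may be preempted and migrated. We state all results for total
stretch, which has the same competitive ratios as average stretch.

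\paragraph{The optimal deterministic ratio on one machine.}
No deterministic algorithm has competitive ratio below $2$
(Theorem~\ref{thm:single-lower}). Together with the upper bound
of~\cite{MRSG05}, this shows that the optimal deterministic ratio is exactly
$2$ and that SRPT attains it.

\paragraph{Randomization helps.}
Running SRPT within randomly shifted size classes gives competitive ratio
$2-1/(e^2+1)<1.881$ on one machine (Theorem~\ref{thm:single-upper}). Thus SRPT
can be beaten, but only with randomization.

\paragraph{A tight bound for SRPT on parallel machines.}
SRPT is $3$-competitive on any number of machines
(Theorem~\ref{thm:parallel-upper}). This improves the best ratio known for any
algorithm from $9.82$ to $3$. The constant is best possible for SRPT, whose
ratio on $m$ machines is at least $3-1/m$ (Proposition~\ref{prop:srpt-lower}).

\paragraph{Parallel machines are strictly harder.}
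For $m\geq2$, every randomized algorithm has competitive ratio at least
\[
  \frac73-\frac1m-\frac1{3m^2}
\]
(Theorem~\ref{thm:parallel-lower}). This exceeds $2$ for every $m\geq4$. We do
not determine the optimal ratio over all algorithms for $m\geq2$, or the
optimal randomized ratio for $m=1$.

\subsection{Overview of the Analysis}

Total stretch is a weighted flow time in which a job of size $p$ has weight
$1/p$. A backlog of unfinished work is therefore cheap when it belongs to
large jobs and expensive when it belongs to small ones.

\paragraph{Pushing a backlog onto small jobs.}
On one machine, we start with a job of size one that has a tiny amount $\delta$
of work left. We then keep the machine fully loaded with slightly smaller
jobs. If the algorithm never finishes the first job, it pays almost twice the
optimum. If it does, the backlog moves to the smaller jobs, and we reduce the
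job size again. Eventually the jobs have size $\delta$, and the backlog is an
entire waiting job. The offline schedule knows where this process stops. It
either moves the backlog immediately or never moves it, and one of these
choices is almost free.

\paragraph{Integrating over size thresholds.}
On $m$ machines, let $U_x(t)$ be the work of the jobs that wait under SRPT and
have remaining size at most $x$. The total weight of all waiting jobs is at
most $\int_0^\infty 2U_x(t)x^{-3}\dd x$. It is well known that SRPT lags behind
any other schedule by at most $mx$ units of work below the threshold
$x$~\cite{LR07,MRSG05}. This suggests charging $x$ per unit of time to each job
of size at most $x$ that the optimum has not finished. The difficulty is that
the optimum may use fewer than $m$ machines, and that the two schedules may
divide their work differently between running and waiting jobs. We capture
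these effects in an exact differential identity. We then bound its boundary
term by comparing the sorted remaining sizes of the two schedules, shifted by
$m$ positions.

\paragraph{Accumulating jobs of many sizes.}
Both lower bounds for parallel machines release one long job together with
many short jobs. The online algorithm serves the short jobs first and falls
behind on the long one, while the offline schedule finishes all of them.
Repeating this with decreasing sizes leaves many unfinished jobs, and a final
stream of unit jobs makes them expensive. This pattern follows the flow-time
lower bound of Leonardi and Raz~\cite{LR07}. We choose the sizes to make the
weight of the unfinished jobs large.

\subsection{Other Related Work}

Becchetti, Leonardi, and Muthukrishnan~\cite{BLM04} showed that a constant
competitive ratio for average stretch is possible without migration, and
Chekuri et al.~\cite{CKZ01} improved their constant. Priorities based on
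geometric size classes appear in~\cite{CKZ01,BMR04}. Our randomized algorithm
combines such classes with the standard technique of a random shift. Offline,
the single-machine problem admits a polynomial-time approximation
scheme~\cite{BMR04,CK02}.

Closely related objectives do not admit constant competitive ratios. For
unweighted flow time on parallel machines, the optimal ratio is logarithmic
and is attained by SRPT up to a constant factor~\cite{LR07}. For flow time with
arbitrary weights on one machine, Bansal and Chan~\cite{BC09} ruled out a
constant ratio for deterministic algorithms, and Lindermayr~\cite{Lin26}
recently did so for randomized algorithms.

In queueing theory, Grosof, Scully, and Harchol-Balter~\cite{GSH18} analyze
multiserver SRPT by comparing the work below each size threshold with that of
a single fast server. Scully, Grosof, and Harchol-Balter~\cite{SGH20} express
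the number of jobs in a system as an integral of this work over all
thresholds. Our identity~\eqref{eq:threshold-integral} is the analogue of
theirs for stretch.

\subsection{Organization of the Paper}

Section~\ref{sec:model} introduces the model and the two algorithms.
Section~\ref{sec:single} treats one machine. Section~\ref{sec:parallel} proves
the upper and lower bounds for SRPT on parallel machines, and
Section~\ref{sec:general-lower} proves the lower bound for all algorithms.

\section{Model and Algorithms}
\label{sec:model}

\subsection{Total Stretch}

There are $n$ jobs and $m$ identical unit-speed machines. Job $j$ has a release
time $r_j\geq0$ and a size $p_j>0$. At any time, each machine runs at most one
job and each job runs on at most one machine. A schedule may preempt and
migrate jobs any finite number of times. If job $j$ completes at time $C_j$,
then it is \emph{active} during $[r_j,C_j)$. An active job that is not running
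is \emph{waiting}. The flow time of job $j$ is $F_j:=C_j-r_j$, and its waiting
time is $w_j:=F_j-p_j$. We call $1/p_j$ its \emph{weight}. The objective is the
total stretch
\begin{equation}
\label{eq:stretch}
  \sum_{j=1}^n\frac{F_j}{p_j}
  =\int_0^\infty\sum_{j\text{ active at }t}\frac1{p_j}\dd t
  =n+\int_0^\infty\sum_{j\text{ waiting at }t}\frac1{p_j}\dd t .
\end{equation}

An online algorithm learns of job $j$ and its size at time $r_j$. We write
$\alg$ for its total stretch and $\opt$ for the offline optimum. The algorithm
is \emph{$c$-competitive} if $\Ex[\alg]\leq c\cdot\opt$ on every instance, where
the instance does not depend on the algorithm's random choices. Our lower
bounds remain valid if an additive constant is allowed.

Let $q_j(t)$ be the remaining size of job $j$ at time $t$ in the algorithm's
schedule. Starred quantities, such as $q_j^*(t)$, $F_j^*$, and $w_j^*$, refer to
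a fixed optimal schedule, which we also call OPT. We write $a^+:=\max\{a,0\}$.

\subsection{SRPT and Shifted-Class SRPT}

\emph{SRPT} runs the $m$ active jobs of smallest remaining size, or all active
jobs if there are fewer than $m$.

\emph{Shifted-class SRPT} is a randomized algorithm for one machine. Let
$L:=e^2+1$. The algorithm draws $\xi$ uniformly from $[0,1)$ once and defines
the \emph{boundaries} $B_k:=e^{L(k+\xi)}$ for $k\in\mathbb{Z}$. Job $j$ has
\emph{class} $k$ if $B_k\leq p_j<B_{k+1}$. The class of a job never changes.
Among the active jobs of lowest class, the algorithm runs one of smallest
remaining size.

Both algorithms break ties arbitrarily. They change the set of running jobs
only at releases and completions.

\section{A Single Machine}
\label{sec:single}

\subsection{Deterministic Lower Bound}

\begin{theorem}
\label{thm:single-lower}
Every deterministic online algorithm for total stretch on one machine has
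competitive ratio at least $2$. For every $\Delta>1$, the ratio is at least
$2/(1+\Delta^{-1/2})$ even if all sizes are known to lie in $[1/\Delta,1]$.
\end{theorem}

\begin{proof}
Let $\delta:=1/\Delta$, fix an integer $K\geq1$, and set $\gamma:=\delta^{1/K}$.

\emph{Instance.}
Phase $0$ consists of one job of size one, released at time zero. From time
$1-\delta$ on, time is divided into consecutive \emph{slots}, which are grouped
into phases $1,\ldots,K$. A slot of phase $i$ has length $\gamma^i$, and one job
of size $\gamma^i$ is released at its start. For $1\leq i<K$, phase $i$ ends with
its first slot at whose end the algorithm has completed all jobs of phases
$0,\ldots,i-1$. Phase $K$ never ends.

Since the algorithm is deterministic, these rules define a fixed infinite
sequence of jobs. Let $i\in\{1,\ldots,K\}$ be the phase that has infinitely many
slots. Let $I_N$ be the finite instance that stops after the first $N$ jobs of
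phase $i$. Until the end of its last slot, the algorithm behaves on $I_N$ as it
does on the infinite sequence.

\emph{Cost of the algorithm.}
We claim that throughout the $N$ slots of phase $i$, either a job of phase $i-1$
is active or a job of phase $i$ is waiting. All jobs of phases before $i-1$ are
complete when phase $i$ begins. If $i<K$, then phase $i$ does not end, so some
job of phase $i-1$ stays active.

Now let $i=K$, and consider a time $t$ in a slot that ends at time $t'>t$. The
total size released by time $t$ is $t'+\delta$. Hence more than $\delta$ units of
work remain at time $t$. If no job of phase $K-1$ is active, then all this work
belongs to jobs of size $\gamma^K=\delta$. At least two of them are active, so one
is waiting. This proves the claim.

The running times of the $N$ jobs of phase $i$ contribute $N$ to the total
stretch. By the claim, additional cost accrues at rate at least
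$1/\gamma^{i-1}$ for $N\gamma^i$ units of time. Thus
\[
  \alg(I_N)\geq(1+\gamma)N .
\]

\emph{Comparison schedules.}
The first schedule runs the initial job during $[0,1]$ and starts every other
job $\delta$ units of time after its release. Its total stretch is
$N(1+\delta/\gamma^i)+O(1)$, where $O(1)$ hides terms independent of $N$. The
second schedule interrupts the initial job at time $1-\delta$, runs every other
job in its slot, and finishes the initial job last. Its total stretch is
$N(1+\gamma^i)+O(1)$. Since $\min\{\delta/\gamma^i,\gamma^i\}\leq\sqrt\delta$, we get
\[
  \opt(I_N)\leq(1+\sqrt\delta)N+O(1).
\]

Letting $N\to\infty$ shows that the competitive ratio is at least
$(1+\gamma)/(1+\sqrt\delta)$. As $K\to\infty$, we have $\gamma\to1$, which gives the
bound for fixed $\Delta$. Letting $\Delta\to\infty$ gives the bound of $2$.
\end{proof}

\subsection{Randomized Upper Bound}

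\begin{theorem}
\label{thm:single-upper}
On one machine, shifted-class SRPT satisfies
\[
  \Ex[\alg]\leq\Bigl(2-\frac1{e^2+1}\Bigr)\cdot\opt .
\]
\end{theorem}

As in the analysis of SRPT in~\cite{MRSG05}, we compare the jobs waiting under
the algorithm with the jobs active in OPT. The gain comes from times at which
a boundary separates the two smallest jobs of OPT.

Fix $\xi$ and a time $t$. Let $\pi_1\leq\cdots\leq\pi_h$ be the original sizes of
the jobs active in OPT at time $t$, and let $P(x):=\sum_{i:\,\pi_i\leq x}\pi_i$.
For $x\in[B_k,B_{k+1})$, call an active job of the algorithm \emph{$x$-relevant}
if its class is below $k$, or if its class is $k$ and its remaining size is at
most $x$.

\begin{lemma}
\label{lem:single-work}
At time $t$, the algorithm's schedule has the following properties.
\begin{enumerate}[label=(\alph*),nosep]
  \item For every $x>0$, the $x$-relevant jobs have total remaining size at
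  most $P(x)+x$.
  \item For every $k$, the active jobs of class at most $k$ have total
  remaining size at most $\sum_{i:\,\pi_i<B_{k+1}}\pi_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), assume that an $x$-relevant job exists at time $t$. Let $s$ be minimal
such that one exists at every time in $[s,t]$. These jobs have priority over
all others, so the algorithm runs $x$-relevant jobs throughout $[s,t]$. A job
can therefore become $x$-relevant during $(s,t]$ only at its release, and this
happens exactly if its size is at most $x$. Among the jobs released before $s$,
only the one running immediately before $s$ can be $x$-relevant at time $s$. If
it is, then its remaining size at time $s$ is $x$.

Let $A$ be the total size of the jobs of size at most $x$ released during
$[s,t]$. The $x$-relevant work at time $t$ is at most $x+A-(t-s)$. OPT has at
least $A-(t-s)$ units of work left on jobs of size at most $x$, so
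$A-(t-s)\leq P(x)$. This proves (a).

For (b), apply the same argument to the jobs of class at most $k$. A job joins
this set only at its release, so the additional term $x$ disappears.
\end{proof}

By (b), the algorithm has no active job if $h=0$. For $h\geq1$, let $\chi:=1$ if
$h\geq2$ and the sizes $\pi_1$ and $\pi_2$ belong to the same class, and let
$\chi:=0$ otherwise.

\begin{lemma}
\label{lem:single-weight}
If $h\geq1$, then the total weight of the algorithm's waiting jobs at time $t$
is at most
\[
  \frac{\chi}{\pi_1}+\sum_{i=2}^h\frac1{\pi_i}+2\sum_{k:\,B_k>\pi_1}\frac1{B_k}.
\]
\end{lemma}

\begin{proof}
Call an active job of class $k$ \emph{depleted} if its remaining size is below
$B_k$. While a depleted job is active, no undepleted job of its class is
processed. Hence each class has at most one depleted job. If the depleted job
of class $k$ is waiting, then the running job has a lower class, and
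Lemma~\ref{lem:single-work}(b) gives $\pi_1<B_k$. The waiting depleted jobs
therefore have total weight at most $\sum_{k:\,B_k>\pi_1}1/B_k$.

Number the other waiting jobs $1,\ldots,g$ so that their remaining sizes satisfy
$q_1\leq\cdots\leq q_g$. We may assume $g\geq1$. Job $i$ has weight at most $1/q_i$,
and $q_i$ lies in the size interval of its class. Thus jobs $1,\ldots,i$ and the
running job are all $q_i$-relevant. The running job has positive remaining
size, so Lemma~\ref{lem:single-work}(a) gives
\[
  q_1+\cdots+q_{i-1}<P(q_i).
\]
It follows by induction that $i\leq h$ and $q_i\geq\pi_i$ for all $i\leq g$. Indeed,
the induction hypothesis gives $P(q_i)>\pi_1+\cdots+\pi_{i-1}$, so at least $i$
active jobs of OPT have size at most $q_i$.

If $\chi=1$, this proves the lemma. Suppose that $\chi=0$, and let $k$ be the class
of $\pi_1$. By Lemma~\ref{lem:single-work}(b), the algorithm has at most $\pi_1$
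units of work in classes up to $k$. Job $1$ and the running job together have
more than $q_1\geq\pi_1$ units, and the class of the running job is at most that
of job $1$. Hence job $1$ has class above $k$. Its weight is at most $1/B_{k+1}$,
which the second copy of the sum over boundaries covers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single-upper}]
Fix a time with $h\geq1$. The sizes $\pi_i$ do not depend on $\xi$. Set
$z:=\pi_2/\pi_1$, where $\pi_2:=\infty$ if $h=1$. Then
\[
  \Ex[\chi]=\frac{(L-\ln z)^+}{L}
  \qquad\text{and}\qquad
  \Ex\Biggl[\sum_{k:\,B_k>\pi_1}\frac1{B_k}\Biggr]
  =\int_{(\ln\pi_1)/L}^\infty e^{-Ls}\dd s=\frac1{L\pi_1}.
\]
We have $(L-\ln z)^++2\leq e^2(1+1/z)$. This is clear if $\ln z\geq L$. Otherwise it
is equivalent to $1+\ln(e^2/z)\leq e^2/z$, which always holds. By
Lemma~\ref{lem:single-weight}, the expected weight of the waiting jobs is
therefore at most
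\[
  \sum_{i=2}^h\frac1{\pi_i}+\frac{e^2}{L}\Bigl(\frac1{\pi_1}+\frac1{\pi_2}\Bigr)
  \leq\Bigl(1+\frac{e^2}{L}\Bigr)\sum_{i=1}^h\frac1{\pi_i}-\frac1{\pi_1}.
\]
We integrate over all times with $h\geq1$. The integral of $\sum_i1/\pi_i$ is
$\opt$. The integral of $1/\pi_1$ is at least the integral of the weight of OPT's
running job, which is $n$. Now \eqref{eq:stretch} gives
$\Ex[\alg]\leq(1+e^2/L)\cdot\opt$, as claimed.
\end{proof}

\section{SRPT on Parallel Machines}
\label{sec:parallel}

\subsection{Upper Bound}

\begin{theorem}
\label{thm:parallel-upper}
For every $m\geq1$, SRPT satisfies $\alg\leq3\cdot\opt$ for total stretch on $m$
identical machines.
\end{theorem}

For a threshold $x>0$, call a job \emph{small} at time $t$ if it is active under
SRPT and $q_j(t)\leq x$. Let $U_x(t)$ be the total remaining size of the small
jobs that are waiting. The theorem will follow by integrating the next lemma
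over $x$.

\begin{lemma}[Waiting work]
\label{lem:waiting-work}
For every $x>0$,
\[
  \int_0^\infty U_x(t)\dd t\leq\sum_{j:\,p_j\leq x}\bigl(xF_j^*+p_jw_j^*\bigr).
\]
\end{lemma}

To prove the lemma, we restrict attention to a maximal interval in which
$U_x(t)>0$. We express $U_x(t)$ through the derivative of a potential
(Lemma~\ref{lem:identity}) and then bound the potential at the end of the
interval (Lemmas~\ref{lem:drift} and~\ref{lem:endpoint}).

\subsubsection{Notation and setup}

Fix $x>0$. We have $U_x(t)>0$ exactly if there are more than $m$ small jobs at
time $t$. These times form finitely many maximal half-open intervals, which we
call \emph{overloaded}. Fix one of them, and shift time so that it is $[0,T)$.

Call a job \emph{old} if it is released before time $0$ and is small at time $0$.
Every old job runs immediately before time $0$. Indeed, either its remaining
size drops to $x$ at time $0$, or it was already small when there were at most
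$m$ small jobs. Hence there are at most $m$ old jobs.

Let $J$ be the set of jobs of size at most $x$ released during $[0,T)$. SRPT runs
only small jobs during $[0,T)$. Thus every small job in this interval is old or
belongs to $J$. For $t\in[0,T]$, we use the following quantities.
\begin{itemize}[nosep]
  \item $A(t)$ is the set of old jobs and jobs of $J$ that are active under SRPT.
  \item $A^*(t)$ is the set of jobs of $J$ that are active in OPT.
  \item $k^*(t)$ and $\ell^*(t)$ are the numbers of running and waiting jobs in
  $A^*(t)$, respectively.
  \item $U^*(t)$ is the total remaining size of the waiting jobs in $A^*(t)$.
\end{itemize}
All these jobs have remaining size at most $x$ in the respective schedule. For
$z,y\in[0,x]$, define
\begin{align*}
  \sigma(t,z)&:=m+\bigl|\{j\in A^*(t):q_j^*(t)>z\}\bigr|
               -\bigl|\{j\in A(t):q_j(t)>z\}\bigr|,\\
  S(t,y)&:=\int_0^y\sigma(t,z)\dd z
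   =my+\sum_{j\in A^*(t)}\min\{q_j^*(t),y\}-\sum_{j\in A(t)}\min\{q_j(t),y\}.
\end{align*}
The \emph{slack} is $D(t):=S(t,x)$, and the \emph{potential} is
$R(t):=\int_0^xS(t,y)\dd y$.

The release of a job of $J$ adds the same remaining size to both sets, so it
does not change $\sigma$. In particular, $S$, $D$, and $R$ are continuous in $t$.
Since there are at most $m$ old jobs, we have
\begin{equation}
\label{eq:initial}
  \sigma(0,z)\geq0\qquad\text{for all }z\in[0,x].
\end{equation}
All statements about time derivatives below hold outside a finite set of times.
SRPT runs exactly $m$ jobs of $A(t)$ during $[0,T)$. Together with
\eqref{eq:initial}, this gives
\begin{equation}
\label{eq:slack}
  D'(t)=m-k^*(t)\geq0\qquad\text{and}\qquad D(t)\geq0 .
\end{equation}

\subsubsection{An identity for the waiting work}

\begin{lemma}
\label{lem:identity}
During $[0,T)$, we have $U_x(t)=xk^*(t)+U^*(t)+R'(t)-D(t)$.
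\end{lemma}

\begin{proof}
Let $V$ and $V^*$ be the total remaining sizes of the running jobs in $A(t)$ and
$A^*(t)$, respectively. Then
\[
  D=mx+(V^*+U^*)-(V+U_x).
\]
For $q\leq x$, we have $\int_0^x\min\{q,y\}\dd y=xq-q^2/2$. While a job of remaining
size $q$ is running, this expression decreases at rate $x-q$. Hence
\[
  R'=(mx-V)-(xk^*-V^*).
\]
Subtracting the two equations gives $R'-D=U_x-U^*-xk^*$.
\end{proof}

\subsubsection{Bounding the potential at the endpoint}

Fix $y\in[0,x]$. To bound $S(T,y)$, we follow the positive part of $\sigma$ below
a moving threshold. Define
\[
  Y(t):=\min\{x,\,y+T-t\}
  \qquad\text{and}\qquad
  \Psi(t):=\int_0^{Y(t)}\sigma(t,z)^+\dd z .
\]
The threshold equals $x$ until time $y+T-x$, if this time is nonnegative.
Afterwards it decreases at unit speed and reaches $y$ at time $T$.

\begin{lemma}
\label{lem:drift}
The function $\Psi$ is continuous and piecewise linear on $[0,T]$, and
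\[
  \Psi'(t)\leq
  \begin{cases}
    \ell^*(t)+D'(t)&\text{if }t<y+T-x,\\
    \ell^*(t)&\text{if }t>y+T-x.
  \end{cases}
\]
\end{lemma}

\begin{proof}
Write $N:=|A(t)|$ and $N^*:=|A^*(t)|$. Let $a_1\geq\cdots\geq a_N$ be the remaining
sizes in $A(t)$, and let $a_1^*\geq\cdots\geq a_{N^*}^*$ be those in $A^*(t)$. Set
\[
  b_i:=Y(t)\quad\text{for }1\leq i\leq m,
  \qquad
  b_{m+i}:=\min\{a_i^*,Y(t)\}\quad\text{for }1\leq i\leq N^*,
\]
and extend the sequences $(a_i)$ and $(b_i)$ by zeros. For $z<Y(t)$, we have
$\sigma(t,z)=|\{i:b_i>z\}|-|\{i:a_i>z\}|$. Both sequences are nonincreasing, so
$\sigma(t,z)^+$ is the number of indices $i$ with $a_i\leq z<b_i$. Therefore,
\begin{equation}
\label{eq:ranks}
  \Psi(t)=\sum_{i=1}^{m+N^*}(b_i-a_i)^+ .
\end{equation}
This expression is piecewise linear in $t$. It is continuous at completions, and
it is continuous at releases because they do not change $\sigma$.

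Consider an open time interval on which the active sets, the running sets, and
the sorted orders are fixed, and on which all $b_i$ and all terms of
\eqref{eq:ranks} are linear. We have $N>m$, and SRPT runs the jobs with indices
$N-m+1,\ldots,N$. Thus $a_i'=-1$ for these indices and $a_i'=0$ for all others.
For $m<i\leq m+N^*$, let $\omega_i:=1$ if the job defining $b_i$ is waiting in
OPT, and $\omega_i:=0$ otherwise. Then $\sum_i\omega_i=\ell^*$.

First suppose that $t>y+T-x$, so that $Y'=-1$. For $i\leq m$, we have $b_i'=-1$,
and the $i$th term of \eqref{eq:ranks} does not increase. For $i>m$, we have
$b_i'\leq\omega_i-1$, and the term increases at rate at most $\omega_i$. Hence
$\Psi'\leq\ell^*$.

Now suppose that $t<y+T-x$, so that $Y=x$. Then $b_i'=0$ for $i\leq m$ and
$b_i'=\omega_i-1$ for $m<i\leq m+N^*$. We split the terms of \eqref{eq:ranks} into
three groups.
\begin{itemize}[nosep]
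  \item A term with $i\leq m$ increases at rate one if SRPT runs the $i$th job,
  and is constant otherwise. SRPT runs exactly $(2m-N)^+$ of these jobs.
  \item A term with $m<i\leq N$ increases at rate at most $\omega_i$.
  \item A term with $i>N$ equals $b_i$ and changes at rate $\omega_i-1$. There
  are $(m+N^*-N)^+$ such terms.
\end{itemize}
Summing over the groups and using $(\alpha+\beta)^+\leq\alpha^++\beta^+$ gives
\[
  \Psi'\leq\ell^*+(2m-N)^+-(m+N^*-N)^+\leq\ell^*+(m-N^*)^+ .
\]
Finally, $k^*\leq\min\{m,N^*\}$ implies $(m-N^*)^+\leq m-k^*=D'$.
\end{proof}

\begin{lemma}
\label{lem:endpoint}
With $W:=\int_0^T\ell^*(t)\dd t$, we have
\[
  R(T)\leq R(0)+\int_0^TD(t)\dd t+xW .
\]
\end{lemma}

\begin{proof}
Fix $y\in[0,x]$. We have $S(T,y)\leq\Psi(T)$, and \eqref{eq:initial} gives
$\Psi(0)=S(0,Y(0))$. If $y+T\geq x$, then $\Psi(0)=D(0)$. Integrating the bounds of
Lemma~\ref{lem:drift} thus yields
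\[
  S(T,y)\leq W+
  \begin{cases}
    D(y+T-x)&\text{if }y+T\geq x,\\
    S(0,y+T)&\text{if }y+T<x.
  \end{cases}
\]
We integrate over $y\in[0,x]$. In the first case, the argument $y+T-x$ ranges over
a subinterval of $[0,T]$. Since $D\geq0$ by \eqref{eq:slack}, these terms
contribute at most $\int_0^TD(t)\dd t$. In the second case, the argument $y+T$
ranges over a subinterval of $[0,x]$. Since $S(0,\cdot)\geq0$ by
\eqref{eq:initial}, these terms contribute at most $R(0)$.
\end{proof}

\subsubsection{Completing the upper bound}

\begin{proof}[Proof of Lemma~\ref{lem:waiting-work}]
For an overloaded interval, Lemmas~\ref{lem:identity} and~\ref{lem:endpoint} give
\[
  \int_0^TU_x(t)\dd t
  \leq x\int_0^T\bigl(k^*(t)+\ell^*(t)\bigr)\dd t+\int_0^TU^*(t)\dd t
  \leq\sum_{j\in J}\bigl(xF_j^*+p_jw_j^*\bigr).
\]
The second inequality holds because job $j$ is active in OPT for $F_j^*$ units of
time, and waits for $w_j^*$ units of time with remaining size at most $p_j$.
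The sets $J$ of different overloaded intervals are disjoint, and $U_x$ vanishes
outside these intervals. Summing over the intervals proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parallel-upper}]
For every $q>0$, we have $\int_q^\infty2qx^{-3}\dd x=1/q$. Hence, at every time $t$,
\begin{equation}
\label{eq:threshold-integral}
  \sum_{j\text{ waiting at }t}\frac1{q_j(t)}=\int_0^\infty\frac{2U_x(t)}{x^3}\dd x .
\end{equation}
We combine this with \eqref{eq:stretch} and $q_j(t)\leq p_j$, exchange the order of
integration, and apply Lemma~\ref{lem:waiting-work}. This gives
\begin{align*}
  \alg
  &\leq n+\sum_{j=1}^n\int_{p_j}^\infty\frac{2}{x^3}\bigl(xF_j^*+p_jw_j^*\bigr)\dd x\\
  &=n+2\sum_{j=1}^n\frac{F_j^*}{p_j}+\sum_{j=1}^n\frac{w_j^*}{p_j}
   =n+2\cdot\opt+(\opt-n)=3\cdot\opt .\qedhere
\end{align*}
\end{proof}

\subsection{Lower Bound}

The following instance makes SRPT delay each job of a long stream by almost its
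own size. At the same time, a geometric sequence of larger jobs is waiting.

\begin{proposition}
\label{prop:srpt-lower}
For every $m\geq1$, the competitive ratio of SRPT for total stretch on $m$
machines is at least $3-1/m$, regardless of how it breaks ties.
\end{proposition}

\begin{proof}
The case $m=1$ follows from Theorem~\ref{thm:single-lower}. Let $m\geq2$, and set
$\theta:=1-1/m$ and $y_i:=\theta^{-i}$. Fix an integer $K\geq1$, a number
$\eta\in(0,1)$, and a size $H>y_K$.

\emph{Instance.}
Release $m$ \emph{initial} jobs of size $H$ at time zero. Starting at time
$H-y_K+\eta$, perform consecutive steps $i=K,K-1,\ldots,1$. Step $i$ has length
$y_i$. At its start, release one \emph{long} job of size $y_i$ and $m(m-1)$
\emph{short} jobs of size $y_i/m$. Starting at the end of step $1$, release $N$
batches of $m$ unit-size jobs, one batch per unit of time.

\emph{Schedule of SRPT.}
We show by induction that the initial jobs have remaining size $y_i-\eta$ at the
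start of step $i$, that no long job has been processed, and that all earlier
short jobs are complete. This holds for $i=K$. Since $y_i/m<y_i-\eta<y_i$, SRPT
first completes the short jobs of step $i$ in $m-1$ rounds. It then runs the
initial jobs for the remaining $y_i/m$ units of time, which reduces their
remaining size to $y_{i-1}-\eta$.

When the first batch arrives, the initial jobs thus have remaining size $1-\eta$.
SRPT finishes them and then starts each batch $1-\eta$ units of time after its
release. The long jobs have size greater than one and wait throughout. Hence
\[
  \alg\geq N\Bigl(m(2-\eta)+\sum_{i=1}^K\theta^i\Bigr).
\]

\emph{Comparison schedule.}
In step $i$, run the long job on one machine and the short jobs in $m$ rounds on
the other $m-1$ machines. Run each unit-size job upon release, and finish the
initial jobs last. This gives $\opt\leq mN(1+1/H)+O(1)$, where $O(1)$ is
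independent of $N$.

Let $N\to\infty$, then $H\to\infty$, and finally $K\to\infty$ and $\eta\to0$. Since
$\sum_{i\geq1}\theta^i=m-1$, the ratio of the two bounds tends to $3-1/m$.
\end{proof}

\section{A Lower Bound for All Algorithms on Parallel Machines}
\label{sec:general-lower}

\begin{theorem}
\label{thm:parallel-lower}
For every $m\geq2$, every randomized online algorithm for total stretch on $m$
machines has competitive ratio at least $7/3-1/m-1/(3m^2)$.
\end{theorem}

We adapt the preceding construction in two ways. First, we make the short jobs
so small that every competitive algorithm must serve them almost immediately.
Second, we choose the long jobs so that a job of size $p$ has about $1/p$ units
of work left, or more, when the final stream begins. Finishing this job is then
no cheaper than leaving it active.

\subsection{Choosing the Job Sizes}

\begin{lemma}
\label{lem:sizes}
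For every $m\geq2$, there are numbers $1=v_0>v_1>v_2>\cdots>0$ such that the sizes
$s_i:=1/v_i$ satisfy
\[
  s_i-\frac{s_1+\cdots+s_i}{m}=v_i\quad\text{for all }i\geq1,
  \qquad\text{and}\qquad
  \frac1m\sum_{i\geq1}v_i\geq\frac43-\frac1m-\frac1{3m^2}.
\]
\end{lemma}

\begin{proof}
Given $v_{i-1}$, the intermediate value theorem provides $v_i\in(0,v_{i-1})$ with
\begin{equation}
\label{eq:recursion}
  (v_{i-1}-v_i)(1+v_{i-1}v_i)=\frac{v_{i-1}}m .
\end{equation}
Dividing by $v_{i-1}v_i$ gives $(s_i-v_i)-(s_{i-1}-v_{i-1})=s_i/m$. Since $s_0=v_0$,
summing these equations proves the first claim.

Let $d_i:=v_{i-1}-v_i$. By \eqref{eq:recursion}, we have
$v_{i-1}/(2m)\leq d_i\leq1/m$. Thus $v_i\to0$, $\sum_id_i=1$, and
$\sum_id_i^3\leq1/m^2$. For $G(v):=v+v^3/3$, we have
\[
  G(v_{i-1})-G(v_i)=d_i(1+v_{i-1}v_i)+\frac{d_i^3}3=\frac{v_{i-1}}m+\frac{d_i^3}3 .
\]
Summing over $i\geq1$ gives
$\frac43\leq\frac1m+\frac1m\sum_{i\geq1}v_i+\frac1{3m^2}$.
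\end{proof}

\subsection{Completing the Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:parallel-lower}]
Consider a $c$-competitive randomized algorithm. Set $\theta:=1-1/m$, and fix
integers $K,M\geq1$.

\emph{Instances.}
The instance $I_0$ consists of consecutive steps $i=K,K-1,\ldots,1$. Step $i$ has
length $s_i$, and a long job of size $s_i$ is released at its start. The first
$\theta s_i$ units of time of the step form its \emph{burst}. The burst is divided
into $M$ slots of length $\varepsilon_i:=\theta s_i/M$. At the start of each slot,
we release a batch of $m$ short jobs of size $\varepsilon_i$. Let $t_0$ be the end
of step $1$. The instance $I_N$ additionally contains $m$ unit-size jobs released
at each of the times $t_0,t_0+1,\ldots,t_0+N-1$. Before time $t_0$, the algorithm
behaves identically on $I_0$ and $I_N$.

\emph{The short jobs must be served first.}
Running every short job upon release and all long jobs at the end shows that
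$\opt(I_0)=O(M)$. Here the hidden constants may depend on $m$, $K$, and $c$, but
not on $M$. Thus $\Ex[\alg(I_0)]=O(M)$.

Let $X_i$ be the work that the algorithm has left on the short jobs of step $i$ at
the end of their burst. This work decreases at rate at most $m$. While $v$ units
of it remain, the active jobs have weight at least $v/\varepsilon_i^2$. Hence
$\alg(I_0)\geq X_i^2/(2m\varepsilon_i^2)$, which implies $\Ex[X_i^2]=O(1/M)$. By
Cauchy--Schwarz, $X:=\sum_{i=1}^KX_i$ satisfies $\Ex[X]=O(M^{-1/2})$.

The total size of the short jobs of step $i$ equals the total machine capacity
during their burst. Thus the algorithm performs at most $X_i$ units of work on
other jobs during this burst. Outside the bursts, the long job of step $i$ can run
for at most $(s_1+\cdots+s_i)/m$ units of time before $t_0$. By
Lemma~\ref{lem:sizes}, its remaining size at time $t_0$ is at least $v_i-X$.

\emph{Cost of the algorithm on $I_N$.}
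For $u\in[0,N)$, let $Z(u)$ be the work performed on long jobs during
$[t_0,t_0+u]$. At time $t_0+u$, the released unit-size jobs have total remaining
size at least $m(\lfloor u\rfloor+1-u)+Z(u)$. A unit-size job $j$ satisfies
$q_j(t)\leq\min\{1,C_j-t\}$ while it is active, and hence
$F_j\geq\frac12+\int_{r_j}^{C_j}q_j(t)\dd t$. The total stretch of the unit-size
jobs is therefore at least
\[
  \frac{mN}2+\int_0^N\bigl(m(\lfloor u\rfloor+1-u)+Z(u)\bigr)\dd u
  =mN+\int_0^NZ(u)\dd u .
\]
At time $t_0+u$, the long job of step $i$ is either active, with weight $v_i$, or
complete, in which case it has contributed at least $v_i-X$ to $Z(u)$. Adding the
stretch of the long jobs thus gives
\[
  \Ex[\alg(I_N)]\geq N\Bigl(m+\sum_{i=1}^Kv_i-K\cdot\Ex[X]\Bigr).
\]

\emph{Comparison schedule.}
In step $i$, run the long job on one machine. By McNaughton's wrap-around
rule~\cite{McN59}, $m$ jobs of size $\varepsilon_i$ can be completed on the other
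$m-1$ machines in time $\varepsilon_i/\theta$. Processing the $M$ batches in this
way, one after another, respects their release times and takes time $s_i$. Thus
all jobs of $I_0$ are complete by time $t_0$, and every unit-size job can run upon
release. Hence $\opt(I_N)\leq mN+O(1)$, where $O(1)$ is independent of $N$.

Letting $N\to\infty$ gives $c\geq1+\frac1m\sum_{i=1}^Kv_i-\frac Km\Ex[X]$. We now let
$M\to\infty$ and then $K\to\infty$, and apply Lemma~\ref{lem:sizes}.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The optimal deterministic competitive ratio for average stretch on one machine
is $2$, and randomization gives a strictly smaller ratio. On parallel machines,
SRPT is $3$-competitive, and no smaller constant holds for all numbers of
machines.

Three questions remain open. The first is the optimal randomized ratio on one
machine. The second is whether the ratio of SRPT equals $3-1/m$ for every fixed
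$m$. The third is whether another algorithm beats SRPT on many machines, where
the optimal ratio now lies between $7/3-O(1/m)$ and $3$.

\end{document}
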